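# Asymptotics of long ion chains in a harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of $N$ equal charges on a line which repel each other by the Coulomb potential $1/r$ and are held by a harmonic trap. The formulas in use for long chains of this kind come from Dubin's local density approximation. We prove Dubin's formula for the energy, including the constant inside the logarithm, and obtain the length of the chain, the smallest spacing and the threshold of the zigzag instability to the same precision. We also prove the limit $\sqrt{k(k+1)/2}$ predicted by Morigi and Fishman for the $k$-th axial frequency. At the ends of the chain the parabolic density of the approximation gives the wrong scale. There the spacings are of order $N^{-1/6}(\log N)^{-1/24}$, and after rescaling they converge to a unique half-infinite equilibrium. The proofs use the ordering of the ions, the convexity of the interaction, and the concavity of the force transmitted along the chain.

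## 1 Introduction

The standard model for a string of cold ions in a linear trap is, in dimensionless form, the energy
$$E_N(\mathbf x)=\frac12\sum_{i=1}^N x_i^2+\sum_{i<j}\frac1{x_j-x_i},\qquad x_1<\dots<x_N. \tag{1.1}$$
It is strongly convex and blows up when two ions meet. Hence it has a unique minimiser $\mathbf x$, and $x_{N+1-i}=-x_i$. We write $g_i=x_{i+1}-x_i$ for the gaps and $n=\lfloor N/2\rfloor$.

Small vibrations of the chain are described by the symmetric matrix $B$ defined by
$$\mathbf y\cdot B\mathbf y=\sum_{i<j}\frac{(y_i-y_j)^2}{(x_j-x_i)^3},$$
with eigenvalues $0=\beta_1\le\dots\le\beta_N$. Indeed, let the ions move in $\mathbb R^3$, in a trap with axial frequency $1$ and transverse frequency $\omega$. The Hessian of the energy at the chain is then $I+2B$ along the axis and $\omega^2I-B$ in each transverse direction. So the axial frequencies are $\sqrt{1+2\beta_k}$, and the chain becomes linearly unstable when $\omega^2$ drops below $\beta_N$. This is the zigzag instability.

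Predictions for these quantities at large $N$ go back to Dubin [3, 4] and to Morigi and Fishman [13]. As far as we know, only the limiting density and the leading term of the energy have been proved (see Section 1.3). The leading terms are of limited use, because the relative corrections to them are of order $1/\log N$. Our aim is to prove the predictions, with these corrections for the equilibrium and for the zigzag threshold, and to describe the ends of the chain.

### 1.1 Main result

Let $\gamma$ be Euler's constant, and set
$$\Lambda=\log(6N)+\gamma,\qquad \phi(a,D)=D^{-2}-(D+a)^{-2}.$$

**Theorem 1.1 (Long ion chains).** *The minimiser of $E_N$ has the following properties, where all limits are taken as $N\to\infty$.*

*(i) Energy, length and smallest gap:*
$$E_N(\mathbf x)=\tfrac3{10}N\Big[3N\big(\Lambda-\tfrac{13}5+o(1)\big)\Big]^{2/3},\qquad x_N^3=3N\big(\Lambda-\tfrac72+o(1)\big),$$
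$$\min_i g_i^3=\frac{64}{9N^2}\big(\Lambda+4-9\log2+o(1)\big).$$

*(ii) All gaps: for every $N\ge2$ we have $g_1>\dots>g_n$. There is an absolute constant $C$ such that for $1\le i\le n$*
$$\left|\log\frac{g_i^2\,(|x_1|+\dots+|x_i|)}{(\log(i+1))^{3/4}(\log N)^{1/4}}\right|\le\frac C{\log(i+1)}.$$

*(iii) The ends: there is exactly one positive sequence $(a_i)_{i\ge1}$ with $a_i\sim i^{-1/2}(\log i)^{3/8}$ as $i\to\infty$ and*
$$\frac2{a_i^2}=\sum_{j<i}\phi(a_i,a_j+\dots+a_{i-1})+\sum_{j>i}\phi(a_i,a_{i+1}+\dots+a_j)\quad\text{for all }i\ge1. \tag{1.2}$$
*For every fixed $i$,*
$$(3N)^{1/6}(\log N)^{1/24}\,g_i\to a_i .$$

*(iv) The spectrum: $1+2\beta_k\to k(k+1)/2$ for every fixed $k$, and*
$$\beta_N=\frac{63\,\zeta(3)\,N^2}{128\,\big(\Lambda+4-9\log2+o(1)\big)}.$$

We outline the proof, which has four steps. Its central object is the *stress*
$$P_i=\sum_{j\le i<k}\frac1{(x_k-x_j)^2},\qquad P_0=P_N=0, \tag{1.3}$$
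which is the total force transmitted across the $i$-th gap. In a convex trap, $P_i$ is a concave function of $i$.

In Step 1 we show that concavity of the stress alone implies the local law
$$g_i^2P_i=\log N+O(1)$$
away from the ends. Convexity of the interaction bounds the density of every block of ions. An energy estimate for the equation of the gaps then shows that the chain is almost equispaced on blocks of $N/(\log N)^{10}$ ions.

In Step 2 we treat the ends. The first $2i$ ions, taken by themselves, also have a concave stress, so Step 1 applies to the gap in their middle. This leads to the relation
$$\log\frac{W_i}{W_{i-1}}\approx\frac1{4i\log i}$$
for the force $W_i$ which the ions $2,\dots,i$ exert on the first one. Summing it gives the exponents in (ii).

In Step 3 we compute the $O(1)$ term of the local law and integrate the force balance. The estimate of Step 2 provides the domination needed at the ends. This gives (i).

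In Step 4 we show that $B$ acts on smooth vectors like a Jacobi differential operator, and that vectors of bounded energy form a compact family. This gives the low modes in (iv).

### 1.2 Remarks on Theorem 1.1

**Accuracy of the parabolic density.** Dubin's trial density is $\frac{3N}{4L}(1-x^2/L^2)$ with $L^3=3N(\Lambda-\frac{13}5)$. By (i), it gives the correct constant for the energy, but not for the length or the smallest gap. It suggests an outermost gap of order $N^{-1/6}(\log N)^{1/3}$. By (iii), this is too large by a factor of order $(\log N)^{3/8}$.

**Moderate $N$.** Dropping the $o(1)$ in (i) gives the smallest gaps $0.557$, $0.382$ and $0.226$ for $N=10$, $20$ and $50$. James's numerical fit $2.018\,N^{-0.559}$ [9] gives $0.557$, $0.378$ and $0.227$.

**Scope.** Step 1 holds for any convex trap. Part (iv) concerns linear stability. We do not claim that the chain is the global minimiser in $\mathbb R^3$ whenever $\omega^2>\beta_N$, and we do not give rates for the $o(1)$ terms.

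### 1.3 Position in the literature

**Ion traps.** Dubin [3, 4] derived a density functional for (1.1) by assuming that the chain is locally equispaced. Its predictions have been tested experimentally and are used to count ions [10]. Constants such as those in (i) can be obtained formally from this functional, and our contribution there is the proof. Morigi and Fishman [13] obtained the low modes from a continuum approximation. The factor $\frac72\zeta(3)$ behind (iv) is the known stability threshold of the infinite equispaced chain [5]. For the trapped chain, Schiffer [15] fitted a power law to the threshold, and James [9] observed numerically that the smallest gap is the central one. We know of no earlier prediction of the exponents in (ii) and (iii).

**Riesz energies.** The potential $1/r$ on a line is the borderline case $s=d=1$ of the Riesz potentials $r^{-s}$. The leading term of the energy and the limiting density at $s=d$ are known on curves [12] and in external fields [8]. The next term is known on smooth closed curves without a field [2]. The next-order theory of [14] and the quantitative estimates of [11] require a locally integrable potential. None of these results gives the individual gaps or the spectrum for (1.1).

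**Techniques.** In Lemma 3.1 we group the pairs in a block by their difference in index and apply convexity to each group. Kimura and van Meurs [11, Section 5] bound the short-range part of a singular energy in this way. Comparing chains at an extremal gap, as we do for uniqueness in (iii), is an argument used in [7]. Identity (3.5) below is the discrete Picone identity, also known as the ground state representation; see e.g. [6].

**Organisation of the paper.** Section 2 fixes the notation and records the force balance. Sections 3–6 carry out Steps 1–4. In Section 7 we complete the proof of Theorem 1.1.

## 2 Notation

| Symbol | Meaning |
|---|---|
| $\ell$ | $\log N$ |
| $K$ | $\lfloor N\ell^{-10}\rfloor$ |
| $H_K$ | $\sum_{r\le K}1/r=\log K+\gamma+O(1/K)$ |
| $I_\varepsilon$ | the indices $i$ with $\varepsilon N\le i\le(1-\varepsilon)N$ |
| $P_i$ | the stress (1.3) |
| $P^{(M)}_i$ | the stress of the configuration $x_1,\dots,x_M$ |
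| $w(\xi)$ | $1-\xi^2$ |
| $\nu$ | the probability measure $\frac34w(\xi)\,d\xi$ on $[-1,1]$ |

The constants $c,C>0$ do not depend on $N$ or on the indices, and $A\asymp A'$ means $cA\le A'\le CA$.

For any ordered configuration, the Coulomb force on the $i$-th ion is
$$F_i=\sum_{j\ne i}\frac{\operatorname{sgn}(i-j)}{(x_i-x_j)^2}=P_{i-1}-P_i .$$
For $1\le i<N$ we set $\mu_i=F_{i+1}-F_i$. Then
$$\mu_i=2P_i-P_{i-1}-P_{i+1}=\frac2{g_i^2}-\sum_{j<i}\phi(g_i,x_i-x_j)-\sum_{j>i+1}\phi(g_i,x_j-x_{i+1}). \tag{2.1}$$
We call a configuration *admissible* if all $\mu_i\ge0$, that is, if its stress is concave. Since $\phi>0$, deleting the last ion preserves admissibility.

The minimiser satisfies $F_i=x_i$. Hence it is admissible, and
$$\mu_i=g_i,\qquad P_i=-\sum_{j\le i}x_j,\qquad \sum_ix_i^2=\sum_iP_ig_i=\sum_{j<k}\frac1{x_k-x_j}=\frac23E_N(\mathbf x). \tag{2.2}$$

## 3 The local law

In this section the configuration need not be the minimiser. For $j<k$ we write $\rho_{jk}=(k-j)/(x_k-x_j)$ for the mean density between $x_j$ and $x_k$.

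**Lemma 3.1 (Density of a block).** *For every ordered configuration and all $j<k$,*
$$\rho_{jk}^2\le \frac{C\max_iP_i}{\log(1+k-j)}.$$

*Proof.* Let $r=k-j$ and $X=x_k-x_j$. The block contains $r-s+1$ pairs $(p,p+s)$. Their lengths add up to at most $sX$, and each of them occurs in $s$ of the stresses $P_j,\dots,P_{k-1}$. By Jensen's inequality,
$$r\max_iP_i\ge\sum_{s=1}^rs\sum_{p=j}^{k-s}\frac1{(x_{p+s}-x_p)^2}\ge\sum_{s=1}^r\frac{(r-s+1)^3}{sX^2}\ge c\,\frac{r^3\log(1+r)}{X^2}.\qquad\square$$

**Proposition 3.2 (Local law).** *Let $0<\varepsilon<\frac12$. For all sufficiently large $N$, all admissible configurations and all $i\in I_\varepsilon$,*
$$g_i^2P_i=\ell+O(1), \tag{3.1}$$
$$g_j/g_i=1+O(\ell^{-2})\quad\text{for }|j-i|\le K. \tag{3.2}$$
*Moreover, for fixed $0<\delta\le\varepsilon/2$,*
$$g_i^2P_i=\log(\delta N)+\gamma+\sum_{\substack{j\le i<k\\k-j>\delta N}}\frac{g_i^2}{(x_k-x_j)^2}+O(\delta)+o(1). \tag{3.3}$$
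*The implied constants depend only on $\varepsilon$.*

*Proof.* The statements are invariant under dilations, so we assume $\max_iP_i=1$. Then $\rho_i:=1/g_i\le\sqrt{P_i}\le1$. By concavity, $P_i\ge\varepsilon/2$ and $|P_p-P_i|\le C|p-i|/N$ for $i,p\in I_{\varepsilon/2}$.

*Step 1: regularity of the gaps.* In $F_{i+1}-F_i$ we pair the ions $(i+1,j+1)$ with the ions $(i,j)$. This gives
$$\mu_i=\frac1{(x_{i+1}-x_1)^2}+\frac1{(x_N-x_i)^2}+\sum_{\substack{1\le j<N\\ j\ne i}}c_{ij}(g_j-g_i), \tag{3.4}$$
where
$$c_{ij}=\frac{A+A'}{(AA')^2},\qquad A=|x_i-x_j|,\quad A'=|x_{i+1}-x_{j+1}|.$$
Note that $c_{ij}=c_{ji}\le2|i-j|^{-3}$.

Let $\chi_i=\min(i,N-i)/N$ and $v_i=\chi_i\rho_i$. We drop the first two terms on the right of (3.4), multiply by $\chi_i^2/g_i$ and sum over $i$. Since $\mu_i\ge0$ and $\chi$ is concave,
$$\sum_i\frac{\chi_i^2\mu_i}{g_i}\le\sum_i\chi_i\mu_i=\sum_iP_i(2\chi_i-\chi_{i-1}-\chi_{i+1})\le\frac2N .$$
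We symmetrise the double sum and use
$$(g_j-g_i)\Big(\frac{\chi_i^2}{g_i}-\frac{\chi_j^2}{g_j}\Big)=g_ig_j\Big(\frac{\chi_i}{g_i}-\frac{\chi_j}{g_j}\Big)^2-(\chi_i-\chi_j)^2. \tag{3.5}$$
The result is
$$\sum_{i<j}c_{ij}g_ig_j(v_i-v_j)^2\le\frac2N+\sum_{i<j}c_{ij}(\chi_i-\chi_j)^2\le\frac{C\ell}N .$$

On the left we keep only the nearest neighbours. For them,
$$c_{i,i+1}g_ig_{i+1}=\rho_i+\rho_{i+1}\ge v_i+v_{i+1}.$$
Since $(a^{3/2}-b^{3/2})^2\le\frac98(a+b)(a-b)^2$ for $a,b\ge0$, the Cauchy–Schwarz inequality yields
$$|v_j-v_i|^3\le\big|v_j^{3/2}-v_i^{3/2}\big|^2\le C\ell\,|j-i|/N .$$
Therefore
$$|\rho_j-\rho_i|\le C\ell^{-3}\quad\text{for }i\in I_\varepsilon,\ |j-i|\le K. \tag{3.6}$$

*Step 2: a first estimate.* Write $P_i=\sum_{j\le i<k}\rho_{jk}^2/r^2$ with $r=k-j$. For each $r$ there are at most $r$ terms, and exactly $r$ if $r\le\varepsilon N$. Also, $\rho_{jk}$ is the harmonic mean of $\rho_j,\dots,\rho_{k-1}$.

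By (3.6), the terms with $r\le K$ add up to $\rho_i^2H_K+O(\ell^{-2})$. By Lemma 3.1, the others add up to $O(\ell^{-1}\log\ell)$. Hence
$$\rho_i^2=\frac{P_i}\ell\Big(1+O\Big(\frac{\log\ell}\ell\Big)\Big). \tag{3.7}$$
Together with (3.6), this proves (3.2).

*Step 3: improving the estimate.* We use (3.7) on $I_{\varepsilon/2}$. For $K<r\le\varepsilon N/2$ it gives
$$\rho_{jk}^2=\frac{P_i}\ell\Big(1+O\Big(\frac{\log\ell}\ell+\frac rN\Big)\Big).$$
These terms therefore add up to $\ell^{-1}P_i(\log(N/K)+O(1))$. By Lemma 3.1, the terms with $r>\varepsilon N/2$ add up to $O(1/\ell)$. Thus
$$\rho_i^2H_K=\ell^{-1}P_i(\log K+O(1)),$$
which proves (3.1).

Finally, (3.1) on $I_{\varepsilon/2}$ gives $g_i^2\rho_{jk}^2=1+O(1/\ell+r/N)$ for $r\le\delta N$. We use this for $r>K$, and (3.2) for $r\le K$. The terms with $r\le\delta N$ then contribute $\log(\delta N)+\gamma+O(\delta)+o(1)$ to $g_i^2P_i$. This is (3.3). $\square$

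## 4 Estimates up to the ends of the chain

From now on $\mathbf x$ is the minimiser of $E_N$. In this section we prove Theorem 1.1(ii).

**Lemma 4.1 (Monotonicity).** *For every $N$ we have $g_1>\dots>g_n$.*

*Proof.* Consider a symmetric configuration with $g_1\ge\dots\ge g_n$, and suppose that $g_i=g_{i+1}=a$ for some $i<n$. We claim that $\mu_i>\mu_{i+1}$.

Set $g_j=\infty$ for $j\notin[1,N-1]$, and let
$$D_k^-=g_{i-1}+\dots+g_{i-k},\qquad D_k^+=g_{i+2}+\dots+g_{i+1+k}.$$
Since $g_j$ is a non-decreasing function of $|j-N/2|$, we have $D_k^-\ge D_k^+$. Moreover, $D_i^-=\infty>D_i^+$. By (2.1),
$$\mu_i-\mu_{i+1}=\sum_{k\ge1}\big(\psi(D_k^+)-\psi(D_k^-)\big),\qquad\psi(D)=\frac1{D^2}-\frac2{(D+a)^2}+\frac1{(D+2a)^2}.$$
The function $\psi$ decreases strictly to $0$, and the claim follows.

The gradient flow of $E_N$ preserves symmetry and converges to the minimiser. Along it, $\dot g_i=\mu_i-g_i$. We start it from a symmetric configuration with $g_1>\dots>g_n$. By the claim, there is no first time at which one of these inequalities becomes an equality. So the minimiser satisfies $g_1\ge\dots\ge g_n$. It also satisfies $\mu_i=g_i$, so the claim excludes equality. $\square$

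The estimate in Theorem 1.1(ii) is trivial for bounded $N$, so we take $N$ large. We set
$$d_i=x_i-x_1,\qquad\bar d_i=\frac1i\sum_{j\le i}d_j,\qquad W_i=\sum_{k=2}^id_k^{-2}=P_1^{(i)} .$$
By (2.2), $W_N=x_N=d_N/2$ and $P_i=i(W_N-\bar d_i)$.

**Lemma 4.2 (Growth bounds).** *For $2\le i\le k\le N$,*
$$d_k^{-2}\le\frac{CW_k}{k\log k},\qquad\log\frac{W_k}{W_i}\le C\frac{\log(k/i)}{\log i},\qquad W_k\le C(k/i)^{1/10}W_i. \tag{4.1}$$
*If in addition $1\le j\le i\le n$, then*
$$g_j\le C(i/j)^{3/5}g_i,\qquad d_i\asymp ig_i,\qquad d_k\ge c(k/i)^{2/5}d_i,\qquad d_{2i}-d_i\ge cd_i. \tag{4.2}$$

*Proof.* The first $k$ ions are admissible, so $P_p^{(k)}\le pW_k$ by concavity. Lemma 3.1 for these ions gives the first bound in (4.1). For $k\ge3$ we have $W_k\le2W_{k-1}$, and thus $\log(W_k/W_{k-1})\le C/(k\log k)$. Summation gives the other two bounds.

Next we apply (3.1) with $\varepsilon=\frac14$ to the first $2i$ ions. If $i$ is at least a large constant $i_0$ and $i/2\le j\le i$, then by concavity
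$$\frac{g_j^2}{g_i^2}\le1.01\,\frac{P_i^{(2i)}}{P_j^{(2i)}}\le1.01\,\frac ij .$$
Iterating this proves the first bound in (4.2) for $j\ge i_0$. For smaller $j$ we use Lemma 4.1 and
$$g_{i_0}^{-2}\le P_{i_0}^{(2i_0)}\le i_0W_{2i_0}\le2i_0^2\,g_1^{-2}.$$

Summing over $j$ gives $d_i\le Cig_i$, and Lemma 4.1 gives $d_i\ge(i-1)g_i$. The third bound follows from the first two if $k\le n$, and from $d_k\ge d_n$ otherwise. The last bound holds because $g_p\ge g_{\min(2i,n)}\ge cg_i$ for $i\le p<2i$. $\square$

**Proposition 4.3 (Local law up to the ends).** *For $1\le i\le n$,*
$$g_i^2P_i=(\log(i+1))^{3/4}\,\ell^{1/4}\exp\Big(O\Big(\frac1{\log(i+1)}\Big)\Big).$$

*Proof. Step 1: the gaps in terms of $W$.* Let $2\le i\le n$. By the definition of the stress,
$$P_i^{(2i)}=P_i-\sum_{j\le i}\sum_{k>2i}(d_k-d_j)^{-2}.$$
In this sum $d_k-d_j\ge cd_k$ by (4.2). Hence Lemma 4.2 gives
$$0\le(d_k-d_j)^{-2}-d_k^{-2}\le\frac{Cd_i}{d_k^3}\le C\Big(\frac ik\Big)^{3/10}\frac{W_i}{k\log i}.$$
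Since also $W_{2i}-W_i=O(W_i/\log i)$, we obtain
$$\frac1iP_i^{(2i)}=W_i-\bar d_i+O\Big(\frac{W_i}{\log i}\Big).$$
By Lemma 4.2 again,
$$\bar d_i\le d_i\le C(i/N)^{2/5}W_N\le C(i/N)^{3/10}W_i. \tag{4.3}$$

We fix $\delta_0>0$ so small that $\bar d_i\le W_i/2$ for $i\le\delta_0N$. Then (3.1) for the first $2i$ ions shows, for a large constant $i_1$, that
$$ig_i^2(W_i-\bar d_i)=\log i+O(1)\quad\text{for }i_1\le i\le\delta_0N. \tag{4.4}$$

*Step 2: the growth of $W$.* Let $\eta_i=1/\log i+(i/N)^{3/10}$, and take $i_1^2\le i\le\delta_0N$. For $\sqrt i\le j\le i$, it follows from (4.1), (4.3) and (4.4) that
$$g_j=\Big(\frac{\log i}{jW_i}\Big)^{1/2}\Big(1+O\Big(\eta_i+\frac{\log(i/j)}{\log i}\Big)\Big).$$
By (4.2), the gaps with $j<\sqrt i$ add up to $O(i^{4/5}g_i)$. Since $\sum_{j\le i}j^{-1/2}\log(i/j)=O(\sqrt i)$, we get
$$d_i=2\Big(\frac{i\log i}{W_i}\Big)^{1/2}(1+O(\eta_i)).$$
Now $W_i-W_{i-1}=d_i^{-2}$, and therefore
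$$\log\frac{W_i}{W_{i-1}}=\frac{1+O(\eta_i)}{4i\log i}$$
whenever $\eta_i$ is below a small constant. For the other $i\in[3,N]$ the same formula follows from (4.1). We sum it and use $\sum_{k=i+1}^N\eta_k/(k\log k)=O(1/\log i)$. This gives
$$\log\frac{W_N}{W_i}=\frac14\log\frac\ell{\log i}+O\Big(\frac1{\log i}\Big). \tag{4.5}$$

*Step 3: conclusion.* For $i_1\le i\le\delta_0N$ we write
$$g_i^2P_i=ig_i^2(W_i-\bar d_i)\,\frac{W_N}{W_i}\,\Big[1+\frac{\bar d_i}{W_i-\bar d_i}\Big(1-\frac{W_i}{W_N}\Big)\Big].$$
By (4.1) and (4.3), the square bracket exceeds $1$ by at most
$$C(i/N)^{3/10}\,\frac{\log(N/i)}{\log i}\le \frac C{\log i}.$$
So (4.4) and (4.5) give the assertion in this range. For $i>\delta_0N$ it follows from (3.1). For $i<i_1$ it follows from $g_i\asymp g_{i_1}$ and $P_i\asymp P_{i_1}$. $\square$

## 5 The shape of the chain

In this section we prove Theorem 1.1(i). We set
$$\ell_0=\log\frac{3N}4+\gamma-\frac14=\Lambda-3\log2-\frac14,\qquad R^2=4\sqrt{\ell_0P_n},$$
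and introduce the rescaled variables
$$\xi_i=\frac{x_i}R,\qquad u_i=\sqrt{\frac{P_i}{P_n}},\qquad\theta_i=g_i\sqrt{\frac{P_i}{\ell_0}}=\frac{R^3}{4\ell_0}\,u_i(\xi_{i+1}-\xi_i). \tag{5.1}$$
Proposition 4.3 implies
$$|\theta_i-1|\le C\ell^{-1}\log(N/i)\quad\text{for }1\le i\le n. \tag{5.2}$$
For $i<\sqrt N$ this says only that $\theta_i$ is bounded.

**Integrating the force balance.** By (4.2) and Lemma 4.1, $x_N\asymp Ng_n$ and
$$cN^2g_n\le P_n=\sum_{j\le n}|x_j|\le Nx_N .$$
Hence $R^2\asymp g_nP_n\asymp N^2g_n^2$. For $i\le n$, concavity gives $iP_n/n\le P_i\le ix_N$ and $|P_{i\pm1}/P_i-1|\le1/i$. Thus
$$u_i\asymp\sqrt{i/N},\qquad u_{i\pm1}=u_i\big(1+O(1/i)\big).$$
By (2.2), $x_j^2-x_{j+1}^2=g_j(P_{j+1}-P_{j-1})$. For $j<n$ this reads
$$\xi_j^2-\xi_{j+1}^2=\theta_j\frac{u_{j+1}^2-u_{j-1}^2}{4u_j}=\frac{\theta_j}2(u_{j+1}-u_{j-1})+O(j^{-3/2}N^{-1/2}).$$

We define step functions on $(0,1]$ by
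$$\Xi=|\xi_j|,\qquad \Theta=\tfrac12(\theta_{j-1}+\theta_j)\qquad\text{on }(u_{j-1},u_j],$$
for $1\le j\le n$, with $\theta_0=\theta_1$. We sum the previous identity and use $\xi_n=O(1/N)$ and (5.2). This gives
$$\Xi(u)^2=\int_u^1\Theta(s)\,ds+O(N^{-1/2}),\qquad|\Theta(s)-1|\le C\,\frac{1+|\log s|}\ell. \tag{5.3}$$
Summation by parts in (5.1) and (2.2) gives the exact identities
$$\sum_{i=1}^{N-1}\theta_i=\frac{R^3}{2\ell_0}\int_0^1\Xi(u)\,du,\qquad\sum_{i=1}^Nx_i^2=\frac{R^5}{4\ell_0}\int_0^1u\,\Xi(u)\,du. \tag{5.4}$$

To leading order, (5.2)–(5.4) and symmetry show that
$$\max_i|u_i-w(\xi_i)|\to0,\qquad\xi_N\to1,\qquad R^3\sim3N\ell. \tag{5.5}$$
By (4.2), the mesh of the points $\xi_i$ is $O(N^{-2/5})$. So (5.1) and (5.2) turn $\frac1N\sum_if(\xi_i)$ into a Riemann sum, up to $o(1)$, for every continuous $f$. It follows that $\frac1N\sum_i\delta_{\xi_i}$ converges weakly to $\nu$.

**Lemma 5.1 (The constant in the local law).** *Uniformly for $i\in I_\varepsilon$,*
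$$g_i^2P_i=\ell_0+\tfrac32\log u_i+o(1).$$

*Proof.* It suffices to consider sequences with $\xi_i\to\xi\in(-1,1)$. Then $Ng_i/R\to4/(3w(\xi))$. The sum in (3.3) therefore converges to
$$\frac1{w(\xi)^2}\iint\frac{w(s)w(t)}{(t-s)^2}\,ds\,dt,$$
taken over $-1<s<\xi<t<1$ with $\nu([s,t])>\delta$. Let $\tau=4\delta/(3w(\xi))$. Replacing the last condition by $t-s>\tau$ changes the integral by $O(\delta)$. By antisymmetry, the new double integral equals
$$\int_{-1}^\xi w(s)\int_{\substack{|t|<1\\|t-s|>\tau}}\frac{\operatorname{sgn}(t-s)\,w(t)}{(t-s)^2}\,dt\,ds .$$

For $|s|\le1-\tau$, expanding $w$ around $s$ shows that the inner integral equals $w'(s)\log(w(s)/\tau^2)$. The remaining $s$ contribute $O(\tau^2|\log\tau|)$. Hence the double integral is
$$w(\xi)^2\Big(\tfrac12\log w(\xi)-\tfrac14-\log\tau\Big)+O(\tau^2|\log\tau|).$$
We insert this in (3.3) and let $\delta\to0$. $\square$

**Proof of Theorem 1.1(i).** By Lemma 5.1, $\ell(\Theta(s)-1)\to\frac34\log s$ on $(0,1)$. Let $G(u)=\int_u^1\log s\,ds$. By (5.3) and dominated convergence,
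$$\ell\big(\Xi(u)-\sqrt{1-u}\big)\to\frac{3\,G(u)}{8\sqrt{1-u}}\quad\text{boundedly on }(0,1),\qquad\xi_N=1-\frac{3/8+o(1)}\ell. \tag{5.6}$$
We need the elementary integrals
$$\int_0^1\frac{G(u)\,du}{\sqrt{1-u}}=\frac{14}9-\frac83\log2,\qquad\int_0^1\frac{uG(u)\,du}{\sqrt{1-u}}=\frac{316}{225}-\frac{32}{15}\log2,$$
$$\int\log w\,d\nu=2\log2-\frac53 .$$
From (5.6) we obtain
$$\int_0^1\Xi\,du=\frac23\Big(1+\frac{\frac78-\frac32\log2+o(1)}\ell\Big),\qquad\int_0^1u\,\Xi\,du=\frac4{15}\Big(1+\frac{\frac{79}{40}-3\log2+o(1)}\ell\Big).$$
Lemma 5.1, with (5.2) to control the ends, gives
$$\frac1N\sum_i\theta_i=1+\frac{\frac32\log2-\frac54+o(1)}\ell .$$
Substituting these in (5.4) yields
$$R^3=3N\big(\ell_0+3\log2-\tfrac{17}8+o(1)\big)=3N\big(\Lambda-\tfrac{19}8+o(1)\big),$$
$$\sum_ix_i^2=\frac{NR^2}5\Big(1-\frac{3/20+o(1)}\ell\Big).$$

The formula for the energy now follows from (2.2) and $\frac{19}8+\frac32\cdot\frac3{20}=\frac{13}5$. The formula for $x_N=R\xi_N$ follows from (5.6) and $\frac{19}8+\frac98=\frac72$.

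By Lemma 4.1 the smallest gap is $g_n=4\ell_0\theta_n/R^2$, and $\theta_n=1+o(1/\ell)$ by Lemma 5.1. Hence
$$g_n^3=\frac{64}{9N^2}\Big(3\ell_0-2\big(\Lambda-\tfrac{19}8\big)+o(1)\Big)=\frac{64}{9N^2}\big(\Lambda+4-9\log2+o(1)\big).\qquad\square$$

## 6 Estimates on $B$

We compare $B$ with two simpler operators. The first is the corresponding operator for the lattice $\mathbb Z$, whose Fourier symbol is
$$\sigma(q)=\sum_{r\ge1}\frac{4\sin^2(rq/2)}{r^3}.$$
Its derivative $2\sum_rr^{-2}\sin rq$ vanishes at $0$ and $\pi$ and has second derivative $-\cot(q/2)\le0$. So $\sigma$ increases on $[0,\pi]$, and
$$cq^2\log(2\pi/q)\le\sigma(q)\le\sigma(\pi)=\tfrac72\zeta(3)\quad\text{for }0<q\le\pi. \tag{6.1}$$
The lower bound comes from the terms with $r\le\pi/q$.

The second operator is
$$\mathcal Lf=\xi f'-\tfrac14wf''=-\frac1{4w}(w^2f')'.$$
It is symmetric on polynomials in $L^2(\nu)$ and does not raise their degree. Hence the orthonormal polynomials $p_m$ of $\nu$ satisfy $\mathcal Lp_m=\frac14m(m+3)\,p_m$.

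By (5.6), all $\xi_i$ lie in $(-1,1)$ for large $N$. For a function $f$ on $[-1,1]$ we write $\mathbf f=(f(\xi_i))_i$.

**Lemma 6.1 (Consistency).** *For $f\in C^3([-1,1])$ we have $\max_i|(B\mathbf f)_i-\mathcal Lf(\xi_i)|\to0$.*

*Proof.* Taylor's formula and $F_i=x_i$ give
$$(B\mathbf f)_i=\xi_if'(\xi_i)-\frac{\Phi_i}{2R^2}f''(\xi_i)+O\Big(\frac N{R^3}\Big),\qquad\Phi_i=\sum_{j\ne i}\frac1{|x_i-x_j|}.$$
By (5.5), it remains to show that $\Phi_i/R^2-u_i/2\to0$ uniformly.

Recall that $1/g_i=R^2u_i/(4\ell_0\theta_i)$. The terms with $|j-i|>K$ add up to at most $Cg_n^{-1}\log\ell=o(R^2)$. For $i\in I_\varepsilon$, (3.2) shows that the other terms add up to
$$(2+o(1))\,H_K/g_i=\big(\tfrac12+o(1)\big)R^2u_i .$$
For $i\notin I_\varepsilon$ and large $N$, Lemma 4.1 bounds their sum by $2H_K/g_{\lceil2\varepsilon N\rceil}\le C\sqrt\varepsilon R^2$. For these $i$ we also have $u_i\le C\sqrt\varepsilon$. Here $C$ is independent of $\varepsilon$, and we let $\varepsilon\to0$. $\square$

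We divide $[-1,1]$ into $N$ consecutive intervals of $\nu$-measure $1/N$, and identify $\mathbf y\in\mathbb R^N$ with the step function which equals $y_i$ on the $i$-th interval. Its squared norm in $L^2(\nu)$ is $|\mathbf y|^2/N$. For continuous $f$ we have $\mathbf f\to f$ in $L^2(\nu)$.

**Lemma 6.2 (Compactness).** *Every sequence of vectors $\mathbf y\in\mathbb R^N$, $N\to\infty$, with $|\mathbf y|^2+\mathbf y\cdot B\mathbf y\le CN$ is precompact in $L^2(\nu)$.*

*Proof.* We first exclude concentration at the ends. For positive $f$, identity (3.5) with $(\mathbf f,\mathbf y)$ in place of $(g,\chi)$ gives
$$\mathbf y\cdot B\mathbf y\ge\sum_iy_i^2\,\frac{(B\mathbf f)_i}{f(\xi_i)}.$$
We take $f=(w+\delta)^{-1/2}$ with $0<\delta<\frac12$. A direct computation gives
$$\frac{\mathcal Lf}f\ge\frac{\xi^2}{4(w+\delta)}-\frac14 .$$
By Lemma 6.1,
$$\limsup_{N\to\infty}\frac1N\sum_{i:\,w(\xi_i)\le\delta}y_i^2\le C\delta .$$

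It therefore suffices to prove precompactness of $z_i=\chi(i/N)y_i$, where $\chi$ is a Lipschitz function supported in $[2\varepsilon,1-2\varepsilon]$. We extend $\mathbf z$ by zero to $\mathbb Z$. If $i<j$ both lie in $I_\varepsilon$, then $x_j-x_i\le C(j-i)g_n$. Any other pair with $z_i\ne z_j$ has $j-i\ge\varepsilon N$. Since $g_n^3\asymp\ell/N^2$, we get
$$\sum_{i<j}\frac{(z_i-z_j)^2}{(j-i)^3}\le Cg_n^3\,\mathbf y\cdot B\mathbf y+\frac{C\ell}{N^2}|\mathbf y|^2\le\frac{C\ell}N .$$

Fix $M\ge1$. For large $N$, (6.1) gives $\sigma(q)\ge cM^2\ell/N^2$ on $M/N\le|q|\le\pi$. By Plancherel's theorem, these frequencies contribute at most $CN/M^2$ to $|\mathbf z|^2$. Hence, for every integer $h$,
$$\frac1N\sum_i(z_{i+h}-z_i)^2\le C\Big(\frac{Mh}N\Big)^2+\frac C{M^2}.$$
The Kolmogorov–Riesz criterion [1, Theorem 4.26], applied in the variable $i/N$, completes the proof. $\square$

## 7 Proof of Theorem 1.1

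Part (i) was proved in Section 5. Part (ii) consists of Lemma 4.1 and Proposition 4.3, because $P_i=|x_1|+\dots+|x_i|$ for $i\le n$.

**Part (iii).** For a half-infinite sequence $a$ of gaps, define $\mu_i(a)$ by the last expression in (2.1). Then (1.2) says that $\mu_i(a)=0$.

We first prove uniqueness. Suppose that $a\ne a'$ are two solutions with the stated asymptotics. After exchanging them if needed, $t=\sup_ja_j/a'_j>1$. Since $a_j/a_j'\to1$, the supremum is attained at some $i$, and $ta_j'>a_j$ for large $j$. The sequences $ta'\ge a$ agree at $i$, and $\phi$ is strictly decreasing in its second argument. This gives the contradiction
$$0=t^{-2}\mu_i(a')=\mu_i(ta')>\mu_i(a)=0 .$$

For existence and convergence, let
$$s_N=\ell^{1/8}x_N^{-1/2}\sim(3N)^{-1/6}\ell^{-1/24},\qquad\hat g_i=g_i/s_N .$$
For fixed $i$ we have $P_i\sim ix_N$ by (4.3). By Proposition 4.3 and a diagonal argument, every subsequence has a further subsequence along which $\hat g_i\to a_i>0$ for all $i$. Moreover,
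$$a_i=i^{-1/2}(\log(i+1))^{3/8}\exp\big(O(1/\log(i+1))\big).$$

Proposition 4.3, the bound $P_j\le jx_N$ and Lemma 4.1 give $\hat g_j\ge cj^{-1/2}$ for all $j<N$. Since $\phi(a,D)\le2aD^{-3}$, the $j$-th term in $\mu_i(\hat g)$ is $O(j^{-3/2})$ for fixed $i$, uniformly in $N$. By dominated convergence and (2.2),
$$\mu_i(a)=\lim\mu_i(\hat g)=\lim s_N^3\hat g_i=0 .$$
So the limit solves (1.2). By uniqueness, the whole sequence converges.

**Part (iv).** Since $x_j-x_i\ge(j-i)g_n$, Plancherel's theorem and (6.1) give $\beta_N\le\frac72\zeta(3)g_n^{-3}$. For a lower bound we take $y_i=(-1)^i$ for $n\le i<n+K$, and $y_i=0$ otherwise. By (3.2),
$$\beta_N\ge\frac{1-C\ell^{-2}}{Kg_n^3}\sum_{\substack{r<K\\r\text{ odd}}}\frac{4(K-r)}{r^3}=\frac{7\zeta(3)}{2g_n^3}\big(1+O(\ell^{-2})\big).$$
The formula for $\beta_N$ now follows from (i).

Finally, fix $k$. The min–max principle with the trial vectors $\mathbf p_0,\dots,\mathbf p_{k-1}$, together with Lemma 6.1, gives
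$$\limsup_{N\to\infty}\beta_k\le\tfrac14(k-1)(k+2).$$
By Lemma 6.2, every subsequence has a further subsequence along which $\beta_j\to b_j$ for $j\le k$, and along which the corresponding normalised eigenvectors converge to orthonormal functions $f_1,\dots,f_k\in L^2(\nu)$. We test the eigenvalue equations with $\mathbf p_m$ and use Lemma 6.1. In the limit,
$$\big(b_j-\tfrac14m(m+3)\big)\int f_j\,p_m\,d\nu=0\quad\text{for all }m\ge0 .$$
The $p_m$ are complete and their eigenvalues are distinct. Hence each $f_j$ equals $\pm p_m$ for some $m$, and different $j$ give different $m$. One of these $m$ is at least $k-1$, so $b_k\ge\frac14(k-1)(k+2)$. We conclude that $1+2\beta_k\to k(k+1)/2$. $\square$
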